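\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\hl}{\hat{\lambda}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{A Short Proof of the Optimality of One-Sided Stochastic Encryption for Quantized Sequential Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a sensor network that randomly flips its one-bit messages in order to slow down an eavesdropper's sequential test. Zhang and Wang proved that, for vanishing error probabilities, the encryption which maximizes the eavesdropper's excess expected sample size flips only zeros or only ones, provided that the legitimate fusion center tolerates little extra delay. We give a short proof of their theorem. Both the constraints and the objective are governed by Kullback-Leibler divergences that are convex in the flipping probabilities and vanish on a line. The tangent-line inequality then supplies every monotonicity property that is needed, and no divergence has to be differentiated explicitly. The proof shows in addition that only one of the two delay tolerances has to be small. A separate calculation gives a closed-form threshold for that tolerance.
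\end{abstract}

\section{Introduction}

In quantized sequential detection, sensors send one-bit summaries of their observations to a legitimate fusion center (LFC), which decides between two hypotheses by the sequential probability ratio test (SPRT) \cite{wald}. An eavesdropping fusion center (EFC) that overhears the bits can decide just as quickly. Stochastic encryption is an inexpensive defense: each sensor turns a $0$ into a $1$ with probability $\psi_0$, and a $1$ into a $0$ with probability $\psi_1$. The LFC adjusts its test to these probabilities, whereas the EFC, unaware of the flipping, runs a mismatched test.

Zhang and Wang \cite{zw} asked which pair $(\psi_0,\psi_1)$ maximizes the gap between the expected sample sizes of the two centers, when the relative increase at the LFC may not exceed $\kappa_i$ under hypothesis $i$. This problem is nonconvex. Their main result \cite[Theorem 3]{zw} solves its asymptotic form for small $\kappa_0$ and $\kappa_1$: the optimum is one of the two outermost feasible points on the coordinate axes. The purpose of this paper is to prove that result more simply.

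\subsection{Summary of Results}

Theorem \ref{thm} below contains both assertions of \cite[Theorem 3]{zw}. The first is that two conditions, (C1) and (C2), place the optimum at one of the two axis points. The second, where the difficulty lies, is that these conditions hold for small tolerances.

The proof of the second assertion in \cite{zw} differentiates the constraints and the gap explicitly. It splits the derivative of the gap into two terms, differentiates part of one of them again, makes the sign of the result uniform by a finite covering, and applies Taylor's theorem. This is carried out for one hypothesis on one side of the diagonal $\psi_0=\psi_1$, with three further cases left to analogous computations.

We replace all of this by one observation: a convex function that is positive at a point and zero at distance $t$ from it has logarithmic slope at least $1/t$ there. The gap is the product of a convex function vanishing on the diagonal and a smooth positive factor. Near the diagonal the convex factor therefore determines the signs of both partial derivatives, in all four cases at once. The same observation confines the feasible set to $\psi_0+\psi_1\le\min\{\kappa_0,\kappa_1\}$. Apart from calculus, we use only the nonnegativity and convexity of the Kullback-Leibler (KL) divergence.

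As a by-product, it suffices that $\min\{\kappa_0,\kappa_1\}$ be small, where \cite{zw} assumes this of $\max\{\kappa_0,\kappa_1\}$. Proposition \ref{prop}, which the theorem does not depend on, makes the threshold explicit.

\subsection{Related Works}

Stochastic encryption was introduced for distributed estimation in \cite{aysal}, and was optimized for detection with a fixed sample size in \cite{soos1,soos2}; see \cite{survey} for a survey. Error exponents and stopping times of general mismatched SPRTs are analyzed in \cite{boroumand}.

The closest work is \cite{zw}, which contains the only earlier proof of the theorem known to us. The model and the statement come from that paper. So do two elementary steps that we keep and prove again: the identity (\ref{split}), used there to show that the gap is nonnegative, and the two-segment path in the proof of Theorem \ref{thm}. That bit flipping reduces the KL divergence is familiar in distributed detection \cite{kailkhura,nadendla}. The quantitative form in Lemma \ref{lem1} is a binary case of the contraction bound of Cohen \emph{et al.} \cite{cohen}, although we derive it directly. The new step is to apply convexity to the remainder in (\ref{split}), which yields the monotonicity of the gap.

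Section \ref{sec:model} sets up the model, Section \ref{sec:opt} establishes the optimal encryption, and Section \ref{sec:con} concludes.

\section{System Model and Stochastic Encryption}\label{sec:model}

This section recalls the model of \cite{zw} and the functions that enter the optimization.

\subsection{Quantized Data and Encryption Rule}

Under each hypothesis the sensor bits are independent. A bit equals $1$ with probability $p$ under $\cH_1$ and with probability $q$ under $\cH_0$.

\begin{assumption}
The quantizers satisfy $1/2<p<1$ and $q=1-p$.
\end{assumption}

Let $\bPsi\triangleq[\psi_0,\psi_1]\in[0,1]^2$ and $r\triangleq1-\psi_0-\psi_1$. After encryption, $p$ and $q$ become $\tilde p=rp+\psi_0$ and $\tilde q=rq+\psi_0$, so that
\begin{equation}\label{lines}
\tilde p-\tilde q=r(p-q)\qquad\text{and}\qquad \tilde p+\tilde q-1=\psi_0-\psi_1 .
\end{equation}
On the triangle $\Delta\triangleq\{\bPsi\in[0,1]^2:r>0\}$ we have $0<\tilde q<\tilde p<1$. The next assumption keeps the EFC's test statistic drifting toward the correct decision.

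\begin{assumption}
The encryption is chosen from $\cA\triangleq\{\bPsi\in[0,1]^2:\tilde q<1/2<\tilde p\}$.
\end{assumption}

Since $\tilde p=p(1-\psi_1)+q\psi_0$ and $1-\tilde q=p(1-\psi_0)+q\psi_1$, we have
\begin{equation}\label{square}
[0,\bar\psi)^2\subseteq\cA\subseteq\Delta,\qquad\text{where}\quad
\bar\psi\triangleq1-\frac1{2p}=\frac{1-2q}{2(1-q)} .
\end{equation}

\subsection{Expected Sample Sizes at the LFC and EFC}

Denote the binary KL divergence by
\[
H(x,y)\triangleq x\ln\frac xy+(1-x)\ln\frac{1-x}{1-y},
\]
with the usual conventions on the boundary. It is jointly convex on $[0,1]^2$, nonnegative, and zero exactly when $x=y$ \cite[Theorems 2.6.3 and 2.7.2]{cover}. Define the following functions of $\bPsi$:
\begin{align*}
H_0&\triangleq H(\tilde q,\tilde p), & G_0&\triangleq(1-2\tilde q)\ln\frac{\tilde p}{1-\tilde p},\\
H_1&\triangleq H(\tilde p,\tilde q), & G_1&\triangleq(1-2\tilde p)\ln\frac{\tilde q}{1-\tilde q}.
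\end{align*}
All four are smooth on $\Delta$. The $H_i$ are positive on $\Delta$, and the $G_i$ are positive on $\cA$.

Let $\alpha^*,\beta^*\in(0,1)$ be the prescribed false alarm and miss probabilities, and put $c_0\triangleq\ln(1/\beta^*)$ and $c_1\triangleq\ln(1/\alpha^*)$. The leading-order expected sample sizes under $\cH_i$ at the LFC and EFC are, respectively,
\begin{equation}\label{sizes}
\hat{\mathsf T}_{\rm L}^{(i)}\triangleq\frac{c_i}{H_i}\qquad\text{and}\qquad
\hat{\mathsf T}_{\rm E}^{(i)}\triangleq\frac{c_i}{G_i}.
\end{equation}
Theorem 3 of \cite{zw} is a statement about these explicit functions, so (\ref{sizes}) serves here as a definition.

\section{Optimal Stochastic Encryption}\label{sec:opt}

In this section, $i,j\in\{0,1\}$ and $\partial_j\triangleq\partial/\partial\psi_j$.

\subsection{Optimization Formulation}

The gap between the two centers, and the relative increase at the LFC, are
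\[
g_i\triangleq\hat{\mathsf T}_{\rm E}^{(i)}-\hat{\mathsf T}_{\rm L}^{(i)}
\qquad\text{and}\qquad
\hl_i(\bPsi)\triangleq\frac{H_i(\mathbf 0)}{H_i(\bPsi)}-1 .
\]
Given priors $\pi_0,\pi_1$ and tolerances $\kappa_0,\kappa_1\ge0$, set
\[
g\triangleq\pi_0g_0+\pi_1g_1,\qquad
\cF\triangleq\{\bPsi\in\Delta:\hl_i(\bPsi)\le\kappa_i,\ i=0,1\},\qquad
\cE\triangleq\cF\cap\cA .
\]
The problem is
\begin{equation}\label{problem}
\max_{\bPsi\in\cE}\ g(\bPsi).
\end{equation}
The two candidate solutions are
\[
\bPsi_0^{(\hl)}\triangleq[\psi_0^{(\hl)},0]\quad\text{and}\quad
\bPsi_1^{(\hl)}\triangleq[0,\psi_1^{(\hl)}],\qquad\text{where}\quad
\psi_j^{(\hl)}\triangleq\sup\{\psi_j:\bPsi\in\cF\}.
\]

\subsection{Two Tangent-Line Inequalities}

Subtracting the definitions gives $H(x,y)-H(x,1-y)=(1-2x)\ln\frac{y}{1-y}$. With $D_0\triangleq H(\tilde q,1-\tilde p)$ and $D_1\triangleq H(\tilde p,1-\tilde q)$, we therefore have on $\cA$
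\begin{equation}\label{split}
H_i-G_i=D_i,\qquad\text{and hence}\qquad g_i=\frac{c_iD_i}{G_iH_i}.
\end{equation}

Because $\tilde p$ and $\tilde q$ are affine in $\bPsi$, both $H_i$ and $D_i$ are convex on $[0,1]^2$. By (\ref{lines}), $H_i$ vanishes exactly on the line $r=0$, and $D_i$ vanishes exactly on the line $\psi_0=\psi_1$.

A convex function $\phi$ lies above its tangent lines. Thus, if adding $t$ to $\psi_j$ moves $\bPsi$ to a zero of $\phi$, then $\phi(\bPsi)+t\,\partial_j\phi(\bPsi)\le0$. Taking $t=r$ for $H_i$, and $t=\psi_{1-j}-\psi_j$ for $D_i$, we obtain on $\Delta$
\begin{align}
-r\,\partial_jH_i&\ge H_i,\label{tanH}\\
(\psi_j-\psi_{1-j})\,\partial_jD_i&\ge D_i.\label{tanD}
\end{align}

\subsection{Optimal Solution under a Small Tolerance}

Inequality (\ref{tanH}) controls the constraints, as recorded in the next lemma. Appendix \ref{app1} contains the proof.

\begin{lemma}\label{lem1}
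The constraints have the following properties.
\begin{enumerate}
\item On $\Delta$, each $\hl_i$ is strictly increasing in each coordinate, and
\begin{equation}\label{lower}
\hl_i(\bPsi)\ge\frac{1-r}{r}\ge\psi_0+\psi_1 .
\end{equation}
\item Lowering a coordinate toward $0$ never leads out of $\cF$, and $\bPsi_0^{(\hl)},\bPsi_1^{(\hl)}\in\cF$.
\end{enumerate}
\end{lemma}

In particular, $\psi_j^{(\hl)}$ is the smaller of the roots of $\hl_0=\kappa_0$ and $\hl_1=\kappa_1$ on the $\psi_j$-axis, which is how it is computed in \cite{zw}.

Inequality (\ref{tanD}) controls the objective. The resulting lemma is proved in Appendix \ref{app2}.

\begin{lemma}\label{lem2}
The gaps have the following properties.
\begin{enumerate}
\item On $\cA$, $g_i=0$ if $\psi_0=\psi_1$, and $g_i>0$ otherwise.
\item There is a constant $\zeta^*\in(0,\bar\psi)$, depending only on $p$, such that
\begin{equation}\label{sign}
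(\psi_j-\psi_{1-j})\,\partial_jg_i>0\qquad\text{for all } i,j\in\{0,1\}
\end{equation}
whenever $\psi_0\ne\psi_1$ and $\psi_0+\psi_1<\zeta^*$.
\end{enumerate}
\end{lemma}

In words, (\ref{sign}) says that each gap grows when the larger flipping probability is raised or the smaller one is lowered. It collects all the sign requirements of condition (C2) of \cite{zw} in one formula. We can now prove the main result.

\begin{theorem}\label{thm}
Consider the conditions
\begin{enumerate}
\item[(C1)] $\psi_0^{(\hl)}\le\bar\psi$ and $\psi_1^{(\hl)}\le\bar\psi$;
\item[(C2)] inequality (\ref{sign}) holds at every $\bPsi\in\cE$ with $\psi_0\ne\psi_1$.
\end{enumerate}
If both hold, then the solutions of (\ref{problem}) are exactly the points
\begin{equation}\label{opt}
\bPsi^*\in\mathop{\arg\max}_{\bPsi\in\{\bPsi_0^{(\hl)},\,\bPsi_1^{(\hl)}\}}g(\bPsi).
\end{equation}
In the borderline case $\psi_j^{(\hl)}=\bar\psi$, the point $\bPsi_j^{(\hl)}$ lies just outside $\cA$, and (\ref{opt}) holds in the limiting sense that $g\to+\infty$ along feasible points tending to $\bPsi_j^{(\hl)}$.

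Moreover, there is a constant $\zeta^*>0$, depending only on $p$, such that $\min\{\kappa_0,\kappa_1\}<\zeta^*$ implies (C1), with strict inequalities, and (C2).
\end{theorem}

\begin{IEEEproof}
Assume (C2), and assume first that both inequalities in (C1) are strict. Then $\cE=\cF$ by (\ref{square}). Let $\bPsi\in\cE$ with $\psi_1>\psi_0$. By Lemma \ref{lem1}, the two-segment path
\[
[\psi_0,\psi_1]\ \longrightarrow\ [0,\psi_1]\ \longrightarrow\ [0,\psi_1^{(\hl)}]
\]
stays in $\cE\cap\{\psi_1>\psi_0\}$, and by (C2), $g$ increases strictly along it. Hence $g(\bPsi)<g(\bPsi_1^{(\hl)})$ unless $\bPsi=\bPsi_1^{(\hl)}$. Exchanging the coordinates handles $\psi_0>\psi_1$. If $\psi_0=\psi_1$, then Lemma \ref{lem2} gives $g(\bPsi)=0<g(\bPsi_j^{(\hl)})$ for any $j$ with $\psi_j^{(\hl)}>0$; if there is no such $j$, then $\cE=\{\mathbf 0\}$. This proves (\ref{opt}).

If instead $\psi_j^{(\hl)}=\bar\psi$, then the part $0\le\psi_j<\bar\psi$ of the $\psi_j$-axis lies in $\cE$. As $\psi_j\uparrow\bar\psi$ along it, $\tilde p$ or $\tilde q$ tends to $1/2$. Both $G_i$ then tend to $0$ while both $H_i$ have positive limits, so $g\to+\infty$.

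Finally, take $\zeta^*$ from Lemma \ref{lem2} and let $\min\{\kappa_0,\kappa_1\}<\zeta^*$. By (\ref{lower}), every $\bPsi\in\cF$ satisfies
\[
\psi_0+\psi_1\le\min\{\kappa_0,\kappa_1\}<\zeta^*<\bar\psi .
\]
This gives (C1) with strict inequalities, and Lemma \ref{lem2} gives (C2).
\end{IEEEproof}

\subsection{An Explicit Threshold}

Like the constant in \cite{zw}, the constant $\zeta^*$ above comes from continuity. Appendix \ref{app3} derives a value in closed form.

\begin{proposition}\label{prop}
The last assertion of Theorem \ref{thm} holds with
\[
\zeta^*=\min\left\{p-q,\ \frac{2q}{2+3q}\right\}.
\]
\end{proposition}

As an illustration, the simulations in \cite{zw} concern a unit mean shift in standard Gaussian noise, quantized at the midpoint, with $\kappa_0=0.265$ and $\kappa_1=0.2077$. Conditions (C1) and (C2) are read from plots there. In this example $q\approx0.3085$, so $\zeta^*\approx0.2109>\kappa_1$, and Proposition \ref{prop} proves both conditions.

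\section{Conclusions}\label{sec:con}

We have derived the theorem of Zhang and Wang on optimal stochastic encryption from two tangent-line inequalities. The first compares an encryption with one that destroys all information, and shows that a small tolerance forces small flipping probabilities. The second compares it with a symmetric encryption, and shows that for small flipping probabilities the gap grows with the asymmetry. Together they show that an optimal encryption flips only one bit value as soon as either tolerance is small.

\appendices

\section{Proof of Lemma \ref{lem1}}\label{app1}

By (\ref{tanH}), $\partial_jH_i<0$ on $\Delta$, so $\hl_i$ is strictly increasing in $\psi_j$. Also by (\ref{tanH}),
\[
\partial_j\left(\frac{H_i}{r}\right)=\frac{r\,\partial_jH_i+H_i}{r^2}\le0 .
\]
Hence $H_i(\bPsi)\le rH_i(\mathbf 0)$, which gives (\ref{lower}).

Monotonicity shows that lowering a coordinate never leads out of $\cF$. By (\ref{lower}), $\cF$ is a closed subset of the compact triangle $\{\bPsi\in\Delta:r\ge1/(1+\kappa_0)\}$, and it contains $\mathbf 0$. The supremum $\psi_j^{(\hl)}$ is therefore attained in $\cF$. Lowering the other coordinate to $0$ gives $\bPsi_j^{(\hl)}\in\cF$. \hfill$\blacksquare$

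\section{Proof of Lemma \ref{lem2}}\label{app2}

Part 1) follows from (\ref{split}), since $D_i$ is zero on the diagonal and positive off it.

For part 2), note that $G_iH_i$ is smooth and positive on the compact triangle $\{\bPsi\in\Delta:\psi_0+\psi_1\le\bar\psi/2\}\subset\cA$. There is thus a constant $M>0$, depending only on $p$, with $|\partial_j\ln(G_iH_i)|\le M$ on this triangle for all $i,j$. Let $\zeta^*\triangleq\min\{\bar\psi/2,1/M\}$. If $\psi_0\ne\psi_1$ and $\psi_0+\psi_1<\zeta^*$, then (\ref{split}) and (\ref{tanD}) give
\[
(\psi_j-\psi_{1-j})\frac{\partial_jg_i}{g_i}
=(\psi_j-\psi_{1-j})\left[\frac{\partial_jD_i}{D_i}-\partial_j\ln(G_iH_i)\right]
\ge1-M|\psi_0-\psi_1|>0 .
\]
This is (\ref{sign}). \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop}}\label{app3}

Let $\min\{\kappa_0,\kappa_1\}$ be less than the stated $\zeta^*$. By (\ref{lower}), every $\bPsi\in\cF$ satisfies
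\begin{equation}\label{small}
\frac{1-r}{r}<p-q\qquad\text{and}\qquad\frac{1-r}{r}<\frac{2q}{2+3q}.
\end{equation}
The first inequality says that $r>1/(2p)$, that is, $\psi_0+\psi_1<\bar\psi$. Applied to the two points $\bPsi_j^{(\hl)}$, it gives (C1) with strict inequalities.

For (C2), fix $\bPsi\in\cE$ with $\psi_0\ne\psi_1$. Differentiating $\ln g_i$ in (\ref{split}) and using $G_i=H_i-D_i$ gives
\begin{equation}\label{logg}
\frac{G_i}{H_i}\,\partial_j\ln g_i=\partial_j\ln D_i+\left(1+\frac{G_i}{H_i}\right)\left(-\partial_j\ln H_i\right).
\end{equation}
If $\psi_j>\psi_{1-j}$, both terms on the right are positive by (\ref{tanH}) and (\ref{tanD}). It remains to show that the right side is negative when $\delta\triangleq\psi_{1-j}-\psi_j>0$.

Taylor's formula in $x$ about $y$ reads
\begin{equation}\label{taylor}
H(x,y)=(x-y)^2\,W,\qquad W\triangleq\int_0^1\frac{(1-t)\,dt}{m_t(1-m_t)},\qquad m_t\triangleq tx+(1-t)y .
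\end{equation}
We apply it with $x$ and $y$ among the four functions $\tilde p,\tilde q,1-\tilde p,1-\tilde q$. Each of these has the form $z=ru+\psi_k$ with $u\in\{p,q\}$ and $k\in\{0,1\}$. Thus $z\ge ru$ and $\partial_jz\in\{-u,1-u\}$, so that
\[
-\frac{z}{r}\le\partial_jz\le\frac{pz}{qr}.
\]
These bounds are linear in $z$, so they also hold for the convex combinations $m_t$ and $1-m_t$. The numbers $\partial_j\ln m_t$ and $\partial_j\ln(1-m_t)$ therefore lie in $[-1/r,\,p/(qr)]$. One is nonnegative and the other nonpositive, so their sum lies in the same interval. So does $-\partial_j\ln W$, which is a weighted average of these sums over $t$.

By (\ref{lines}), the factor $(x-y)^2$ in (\ref{taylor}) equals $\delta^2$ for $D_i$ and $r^2(p-q)^2$ for $H_i$. Hence
\[
\partial_j\ln D_i\le-\frac2\delta+\frac1r
\qquad\text{and}\qquad
0<-\partial_j\ln H_i\le\frac2r+\frac{p}{qr}=\frac{1+q}{qr}.
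\]
Since $G_i\le H_i$, the right side of (\ref{logg}) is at most
\[
-\frac2\delta+\frac1r+\frac{2(1+q)}{qr}=-\frac2\delta+\frac{2+3q}{qr}.
\]
This is negative by $\delta\le1-r$ and the second inequality in (\ref{small}). \hfill$\blacksquare$

\begin{thebibliography}{11}

\bibitem{wald} A. Wald, \emph{Sequential Analysis}. New York: Wiley, 1947.

\bibitem{zw} J. Zhang and X. Wang, ``Asymptotically optimal stochastic encryption for quantized sequential detection in the presence of eavesdroppers,'' arXiv:1703.02141, 2017.

\bibitem{aysal} T. Aysal and K. Barner, ``Sensor data cryptography in wireless sensor networks,'' \emph{IEEE Trans. Inf. Forensics Security}, vol. 3, no. 2, pp. 273--289, 2008.

\bibitem{soos1} R. Soosahabi and M. Naraghi-Pour, ``Scalable PHY-layer security for distributed detection in wireless sensor networks,'' \emph{IEEE Trans. Inf. Forensics Security}, vol. 7, no. 4, pp. 1118--1126, 2012.

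\bibitem{soos2} R. Soosahabi, M. Naraghi-Pour, D. Perkins, and M. Bayoumi, ``Optimal probabilistic encryption for secure detection in wireless sensor networks,'' \emph{IEEE Trans. Inf. Forensics Security}, vol. 9, no. 3, pp. 375--385, 2014.

\bibitem{survey} B. Kailkhura, V. S. S. Nadendla, and P. K. Varshney, ``Distributed inference in the presence of eavesdroppers: A survey,'' arXiv:1502.05448, 2015.

\bibitem{boroumand} P. Boroumand and A. Guill\'en i F\`abregas, ``Mismatched binary hypothesis testing: Error exponent sensitivity,'' arXiv:2107.06679, 2021.

\bibitem{kailkhura} B. Kailkhura, S. Brahma, Y. S. Han, and P. K. Varshney, ``Distributed detection in tree topologies with Byzantines,'' arXiv:1309.4513, 2013.

\bibitem{nadendla} V. S. S. Nadendla and P. K. Varshney, ``Design of binary quantizers for distributed detection under secrecy constraints,'' arXiv:1410.8100, 2014.

\bibitem{cohen} J. E. Cohen, Y. Iwasa, Gh. Rautu, M. B. Ruskai, E. Seneta, and Gh. Zbaganu, ``Relative entropy under mappings by stochastic matrices,'' \emph{Linear Algebra Appl.}, vol. 179, pp. 211--235, 1993.

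\bibitem{cover} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Hoboken, NJ: Wiley, 2006.

\end{thebibliography}

\end{document}
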